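\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\ctop}{c_{\mathrm{top}}}
\newcommand{\br}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\ord}{ord}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title{Elliptic Pfaffian formulas for vexillary degeneracy loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Anderson expressed the $K$-theory classes of vexillary degeneracy loci as determinants and Pfaffians. We extend the underlying raising operator formulas to algebraic cobordism in all four classical types, and show that the Pfaffians survive in elliptic cohomology. There the class of the natural resolution of every vexillary locus, type A included, is a coefficient of a single Pfaffian.

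We also determine exactly which formal group laws, over a domain containing $\QQ$, admit formulas of Anderson's shape. The universal law does not, even if one asks only for the classes of smooth loci.
\end{abstract}

\maketitle

\section*{Introduction}

Two flags of subbundles of a vector bundle $V$ determine a \emph{vexillary degeneracy locus}, by conditions $\dim(E_b\cap F_b)\ge k_b$ for $1\le b\le s$. Its cohomology class is a determinant in Chern classes \cite{KL,F}. If $V$ has a symplectic or quadratic form and the flags are isotropic, the class is a Pfaffian \cite{P,Ka,AF}. Hudson, Ikeda, Matsumura, and Naruse lifted the Grassmannian formulas of types A, B, and C to connective $K$-theory \cite{HIMN}. Anderson did this for all vexillary loci of types A, B, C, and D \cite[Theorems 1--4]{A}.

Less is known for other oriented cohomology theories. Hudson and Matsumura computed the cobordism classes of Kempf--Laksov resolutions, for vexillary loci of type A \cite{HM1,HM2} and Grassmannian loci of types B and C \cite{HM3}, leaving type D open. Their answers are infinite linear combinations of determinants or of monomials in Segre classes. Nakagawa and Naruse proved related Gysin formulas, including one for Damon's resolution \cite{NN1,NN2}. Anderson remarks that no determinant is known in cobordism. Since classes depend on the choice of resolution beyond $K$-theory \cite{BE}, he suggests that $K$-theory is the natural limit for such formulas.

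In this article we locate the limit exactly. For Pfaffians it includes the elliptic cohomology of \cite{O,LRS}, whose formal group law is Euler's:
\begin{equation}\label{euler}
x\oplus y=\frac{x\sqrt{Q(y)}+y\sqrt{Q(x)}}{1-\eps x^2y^2},\qquad Q(x)=1-2\delta x^2+\eps x^4 .
\end{equation}
For example, the elliptic class of a symplectic locus with $k_i=i$ is
\begin{equation}\label{schur}
\Pf\Big(\gamma_{\lambda_i}(i)\,\gamma_{\lambda_j}(j)+2\sum_{l>0}(-1)^l\,\gamma_{\lambda_i+l}(i)\,\gamma_{\lambda_j-l}(j)\Big),
\end{equation}
where the $\gamma_m(i)$ are explicit deformations of the Chern classes of $V-E_i-F_i$. So Kazarian's formula holds unchanged in form.

The class of a singular locus will always mean the class of its natural resolution, which records a $k_b$-dimensional subspace of each $E_b\cap F_b$. This is the fundamental class in connective $K$-theory. It is also the fundamental class in every theory when the conditions are transverse and hold with equality, so that the locus is smooth.

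Theorems \ref{tA}, \ref{tC}, and \ref{tD} give raising operator formulas for all vexillary loci in any oriented theory. Under simple hypotheses on the formal group law, they turn these into determinants and Pfaffians. The multiplicative law recovers \cite[Theorems 1--4]{A} in characteristic zero. Theorem \ref{tE} expresses the elliptic class of every vexillary locus, in each of the four types, as a coefficient of one Pfaffian.

Theorem \ref{tconv} is the converse. Call a formal group law over a $\QQ$-algebra a \emph{Jacobi law} if its exponential is
\begin{equation}\label{jacobi}
f(u)=e^{au}f_0(u),\qquad (f_0')^2=1-2\delta f_0^2+\eps f_0^4,
\end{equation}
and an \emph{Abel law} \cite{BK} if also $\eps=0$. Euler's law is the case $a=0$. The multiplicative law is the Abel law with $a^2=-2\delta$. Over a domain, we prove that
\begin{itemize}
\item all type A loci have determinantal formulas exactly for Abel laws;
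\item in type B, C, or D, all loci with $k_i=i$ have Pfaffian formulas exactly for Jacobi laws;
\item in type B, C, or D, all loci have Pfaffian formulas of the classical size exactly for Abel laws.
\end{itemize}
Here an entry may be any characteristic class of the bundles belonging to its row (or to its row and column, for a Pfaffian). The formula is required to hold only for smooth loci, so these statements involve no choice of resolution.

The geometry behind the first three theorems is that of Kempf--Laksov and Kazarian, as developed in \cite{AF,A,HM1,HM3}, and the Euler class terms in type D are modeled on those of \cite{AF,A}. Theorem \ref{tE} uses a Pfaffian identity for $\sn$ known from the Ising model \cite{PT}. For the converse, we evaluate a supposed formula on split bundles and extract a differential equation for $f$. We do not treat the coisotropic conditions of \cite[\S5]{A}.

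\smallskip\noindent
{\it Conventions.} The ground field is algebraically closed of characteristic zero, and $X$ is smooth and quasi-projective. We fix an oriented cohomology theory $A^*$ in the sense of \cite{LM}, with coefficient ring $R$. In types B and D we assume $2$ is invertible in $R$. The formal group law is $x\oplus y$, with inverse $\bar x$, and
\[
y\ominus x=y\oplus\bar x,\qquad \chi(x)=-\bar x/x,\qquad \omega(x)=\big(\partial_y(x\oplus y)|_{y=0}\big)^{-1}.
\]
Skew-symmetric matrices are specified by their entries above the diagonal. Standard facts about $A^*$ are listed in Appendix \ref{appA}, and Pfaffian identities in Appendix \ref{appB}.

\section{Type A degeneracy loci}

Let $E_1\subseteq\dots\subseteq E_s$ and $F_1\subseteq\dots\subseteq F_s$ be subbundles of $V$, and let $0=k_0<k_1<\dots<k_s=k$. The \emph{triple} $\tau$ records the $k_b$ and the ranks of the bundles, and
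\[
\Omega_\tau=\{x\in X \mid \dim(E_b\cap F_b)\ge k_b\text{ for }1\le b\le s\}.
\]
Put $G_b=V-E_b-F_b$. We assume that the conditions are feasible and that the numbers $\lambda_{k_b}=\rk G_b+k_b$ are positive and weakly decreasing. The indices $k_{b-1}<i\le k_b$ form the $b$th \emph{block}, and for these we write $b(i)=b$. A triple is \emph{simple} if $k_b=b$ for all $b$.

Let $Z_\tau\to X$ parametrize flags $D_{k_1}\subset\dots\subset D_{k_s}$ with $\rk D_i=i$ and $D_{k_b}\subseteq E_b\cap F_b$. In the \emph{universal case}, $X$ is the bundle of all flags $F_\bullet$ over a base carrying $V$ and $E_\bullet$. Then $Z_\tau$ is smooth, as one sees by choosing $D_\bullet$ before $F_\bullet$, and it resolves $\Omega_\tau$. We define $[\Omega_\tau]$ as the pushforward of $1\in A^*(Z_\tau)$ in this case, and by pullback in general.

A configuration of bundles is \emph{regular} if $Z_\tau$ is smooth of the expected dimension (or empty) and $\dim(E_b\cap F_b)=k_b$ for all $b$ at every point of $\Omega_\tau$. Then $Z_\tau$ embeds in $X$, and $[\Omega_\tau]$ is the fundamental class of this smooth subvariety.

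For a virtual bundle $G=G'-G''$ with Chern roots $g'_i$ and $g''_j$, set
\[
G(x)=\frac{\prod(x\oplus g'_i)}{\prod(x\oplus g''_j)}\in A^*(X)((x)),\qquad
G(x)\,\omega(x)=\sum_{m\in\ZZ}C_m(G)\,x^{\rk G-m}.
\]
Up to duality, the $C_m(G)$ are the relative Segre classes of \cite{HM1}. For $b_1\le\dots\le b_r$, define
\begin{equation}\label{bracket}
\br{h}_{b_1\cdots b_r}=\Res\Big(h(x_1,\dots,x_r)\prod_{i=1}^r G_{b_i}(x_i)\,\omega(x_i)\Big).
\end{equation}
Here $\Res$ is the coefficient of $(x_1\cdots x_r)^{-1}$ in $A^*(X)((x_r))\cdots((x_1))$, so fractions are expanded with $x_1\ll\dots\ll x_r$. We often write $x,y$ for $x_1,x_2$. A bracket with no subscripts has the subscripts $b(1),\dots,b(k)$. Since $\br{x^\alpha}_b=C_{\rk G_b+1+\alpha}(G_b)$, the variables act as raising operators. The bracket is multiplicative on functions of disjoint sets of variables.

We will use the power series
\[
U_\tau=\prod_{i=1}^k x_i^{k_{b(i)}-i}\prod_{i<j,\ b(i)=b(j)}\frac{x_i\ominus x_j}{x_i-x_j},
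\]
which equals $1$ for simple triples. The hypothesis that produces determinants is that
\begin{equation}\tag{D}
y\ominus x=\chi(x)\big(y\,\eta(x)-x\,\eta(y)\big)\quad\text{for some }\eta\in 1+xR[[x]].
\end{equation}
For $i$ in the $b$th block, put
\[
\phi_i(x)=x^{k_b-i}\,\big(\chi(x)\eta(x)\big)^{i-k_{b-1}-1}\,\chi(x)^{k-i}.
\]
For simple triples $\phi_i=\chi^{k-i}$, which makes sense without (D).

\begin{thm}\label{tA}
In any oriented theory,
\[
[\Omega_\tau]=\Big\langle U_\tau\prod_{1\le i<j\le k}(x_j\ominus x_i)\Big\rangle .
\]
If \textup{(D)} holds, then
$[\Omega_\tau]=\det\Big(\br{\phi_i(x)\,x^{j-1}\eta(x)^{k-j}}_{b(i)}\Big)_{1\le i,j\le k}$.
\end{thm}

For simple triples, the first formula is due to Hudson and Matsumura \cite{HM2}. We give a proof that carries over to the other types.

\begin{proof}
Let $\tilde Z_j$ parametrize flags $D_1\subset\dots\subset D_j$ with $D_i\subseteq E_{b(i)}\cap F_{b(i)}$, and let $\xi_i=c_1((D_i/D_{i-1})^*)$. Assume that every $\tilde Z_j$ is smooth of the expected dimension, as in the universal case. We claim that $\pi\colon\tilde Z_k\to X$ satisfies
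\begin{equation}\label{push}
\pi_*h(\xi_1,\dots,\xi_k)=\Big\langle h\prod_{i<j}H(x_i,x_j)\Big\rangle
\end{equation}
for every power series $h$, where $H(x,y)=y\ominus x$.

\medskip\noindent
{\bf Basic case.} The variety $\tilde Z_1$ is the zero scheme in $\PP(E_1)$ of a transverse section of $D_1^*\otimes V/F_1$. Its class is $(V/F_1)(\xi_1)$. Property (a) of Appendix \ref{appA} now gives \eqref{push} for $k=1$.

\medskip\noindent
{\bf Main case.} On $\tilde Z_1$, consider the flags $E_b/D_1$ and $F_b/D_1$ in $V/D_1$. The varieties attached to them and to the rows $2,\dots,k$ are $\tilde Z_2,\dots,\tilde Z_k$. The virtual bundle $G_b$ is replaced by $G_b+D_1$, so $G_b(y)$ is multiplied by $H(\xi_1,y)$. By induction on $k$, the pushforward of $h$ to $\tilde Z_1$ is obtained from $h\prod_{i<j}H(x_i,x_j)$ by applying the bracket in $x_2,\dots,x_k$ and setting $x_1=\xi_1$. The basic case completes the proof of \eqref{push}.

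\medskip\noindent
{\bf General case.} The map $\rho\colon\tilde Z_k\to Z_\tau$ is a product of complete flag bundles, one for each block. Whenever $\rho_*h=1$, the right side of \eqref{push} equals $[\Omega_\tau]$. Number the variables of one block as $x_1,\dots,x_m$. By Property (b), its contribution to $\rho_*U_\tau$ is
\[
\sum_{w\in S_m}w\Big(\prod_i x_i^{m-i}\Big/\prod_{i<j}(x_i-x_j)\Big)=1.
\]
This proves the first formula.

Under (D) we have
\[
\prod_{1\le i<j\le m}(x_i\ominus x_j)=\prod_i\chi(x_i)^{i-1}\cdot\det\big(x_i^{m-j}\eta(x_i)^{j-1}\big).
\]
Thus $\prod_i x_i^{m-i}(\chi(x_i)\eta(x_i))^{i-1}$ also pushes forward to $1$, and we may replace $U_\tau$ by $\prod_i\phi_i(x_i)\chi(x_i)^{i-k}$. Finally,
\[
\prod_{1\le i<j\le k}(x_j\ominus x_i)=\prod_i\chi(x_i)^{k-i}\cdot\det\big(x_i^{j-1}\eta(x_i)^{k-j}\big),
\]
and the bracket can be applied row by row.
\end{proof}

\begin{remark}\label{rK}
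In connective $K$-theory $x\oplus y=x+y+\beta xy$, and (D) holds with $\eta=1+\beta x=1/\chi$. Substituting $t=x/(1+\beta x)$ in the residue gives $C_m=(1-\beta T)^{-m}c_m$, where $T$ raises the index of the Chern class. So $x$ acts as $T/(1-\beta T)$, and $\chi$ acts as $1-\beta T$. The $(i,j)$ entry becomes $(1-\beta T)^{-\lambda_i}c_{\lambda_i-i+j}(G_{b(i)})$, with $\lambda_i=\lambda_{k_{b(i)}}$. This is \cite[Theorem 1]{A}.
\end{remark}

\section{Type C degeneracy loci}

Now $V$ is symplectic and both flags are isotropic. We put $\lambda_{k_b}=\rk G_b+1$ and require $\lambda_{k_{b-1}}-\lambda_{k_b}\ge k_b-k_{b-1}$ for $b\ge2$. The other definitions are unchanged, with isotropic flags in the universal case. In this type, and in types B and D, set
\[
H(x,y)=\frac{y\ominus x}{y\oplus x},\qquad P(x,y)=\frac{H(x,y)}{\chi(x)}.
\]
The hypothesis that produces Pfaffians is that
\begin{equation}\tag{P}
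P(x,y)=\frac{g(y)-g(x)}{g(x)+g(y)+\beta g(x)g(y)}
\end{equation}
for some $\beta\in R$ and $g\in x+x^2R[[x]]$. The multiplicative law satisfies (P) with $g=x$. Euler's law satisfies it too: here $\bar x=-x$, the denominator of \eqref{euler} cancels from $H$, and (P) holds with
\[
\chi=1,\qquad \beta=0,\qquad g(x)=x/\sqrt{Q(x)}.
\]

\begin{thm}\label{tC}
In any oriented theory,
\[
[\Omega_\tau]=\Big\langle U_\tau\prod_{1\le i<j\le k}H(x_i,x_j)\Big\rangle .
\]
Suppose that \textup{(P)} holds, and that either $\tau$ is simple or \textup{(D)} holds. Then $[\Omega_\tau]=\Pf(m_{ij})$, where
\[
m_{ij}=\br{\phi_i(x)\,\phi_j(y)\,P(x,y)}_{b(i)\,b(j)}\qquad(1\le i<j\le k).
\]
For odd $k$, the matrix is bordered by $m_{0j}=\br{\phi_j}_{b(j)}$.
\end{thm}

\begin{proof}
The basic case is the same as in type A. In the main case, the ambient bundle on $\tilde Z_1$ is $D_1^\perp/D_1$, whose class is $V-D_1-D_1^*$. Thus $G_b$ becomes $G_b+D_1-D_1^*$, and $G_b(y)$ is multiplied by $H(\xi_1,y)$. This proves \eqref{push} with the new $H$. The general case is unchanged, and gives the first formula.

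Under the further hypotheses we may replace $U_\tau$ as before, to get
\[
[\Omega_\tau]=\Big\langle\prod_i\phi_i(x_i)\prod_{i<j}P(x_i,x_j)\Big\rangle .
\]
By (P) and \eqref{knuth}, the last product is $\Pf(P(x_i,x_j))$. Each term of this Pfaffian is a product of functions of disjoint sets of variables, so the bracket can be applied entry by entry.
\end{proof}

\begin{corollary}
For Euler's law and a simple triple, define $\gamma_{\lambda_i+\alpha}(i)=\br{g(x)^\alpha}_i$ for $\alpha\in\ZZ$. Then $[\Omega_\tau]$ is the Pfaffian \eqref{schur}, bordered by $\gamma_{\lambda_j}(j)$ if $k$ is odd.
\end{corollary}

\begin{proof}
Expand $P(x,y)=1+2\sum_{l>0}(-g(x)/g(y))^l$.
\end{proof}

\section{Type B and D degeneracy loci}

Let $V$ have a nondegenerate quadratic form, with odd rank in type B and even rank in type D. The flags are isotropic, $\lambda_{k_b}=\rk G_b$, and the inequalities are those of type C. As in \cite{A}, we assume there are maximal isotropic subbundles $E\supseteq E_s$ and $F\supseteq F_s$, and we include $F$ in the universal flag. If $\lambda_k=0$, we require $\dim(E\cap F)\equiv k\pmod 2$.

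Extend $\chi$ multiplicatively to virtual bundles, using Chern roots. Define \emph{Euler classes} by $e_b=0$ in type B, and by
\[
e_b=(-1)^{\dim(E\cap F)}\,\chi(V-E-F)^{-1/2}\,\ctop(E/E_b\oplus F/F_b)
\]
in type D. The square root is given by the binomial series.

Let $h$ be a polynomial in the $H(x_i,x_j)$, $i<j$, with power series coefficients. For $J\subseteq\{1,\dots,r\}$, let $\sigma_Jh$ be the result of setting $x_j=0$ for $j\in J$, in decreasing order of $j$. Thus $\sigma_J$ sends $H(x_i,x_j)$ to $1$, $-\chi(x_i)$, or $-1$, according as $J$ contains only $i$, only $j$, or both. We replace \eqref{bracket} by
\begin{equation}\label{bracketD}
\br{h}_{b_1\cdots b_r}=\sum_{J}\ \prod_{j\in J}\Big(-\frac{e_{b_j}}2\Big)\cdot
\Res\Big(\sigma_Jh\prod_{i\notin J}\frac{G_{b_i}(x_i)\,\omega(x_i)}{x_i\oplus x_i}\Big),
\end{equation}
with the residue taken in the remaining variables. This bracket is still multiplicative on functions of disjoint sets of variables.

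\begin{thm}\label{tD}
With the bracket \eqref{bracketD}, both statements of Theorem \ref{tC} hold in types B and D.
\end{thm}

The basic case takes place on the quadric bundle $\pi\colon\mathcal Q\to X$ of isotropic lines $L\subset V$. Put $\xi=c_1(L^*)$.

\begin{lemma}\label{basic}
For any power series $h$,
\[
\pi_*\big(h(\xi)\,[\PP(E_1)]\,[\PP(F_1)]\big)=\Res\frac{h(x)G_1(x)\omega(x)}{x\oplus x}-\frac{h(0)\,e_1}{2}.
\]
In particular, $e_1$ does not depend on the choice of $E$ and $F$.
\end{lemma}

\begin{proof}
We have $[\PP(E_1)]=(E/E_1)(\xi)\cdot[\PP(E)]$, and likewise for $F_1$. Absorbing these factors into $h$, we may assume $E_1=E$ and $F_1=F$. Write $G=V-E-F$.

First consider the rational Chow ring, and write $u$ for $\xi$. The self-intersection formula for $\mathcal Q\subset\PP(V)$ gives $2u[\PP(F)]=\ctop(L^*\otimes V/F)$. By Property (a), the lemma holds when $u$ divides $h$. In type D, the left side for $h=1$ is the intersection number $\frac12(1-(-1)^{\dim(E\cap F)})$ on a fiber, and the residue is $\frac12$, as required. In type B, $\PP(F^\perp)$ meets $\mathcal Q$ in $\PP(F)$ with multiplicity two. So $2[\PP(F)]=\ctop(L^*\otimes V/F^\perp)$, which gives the formula for all $h$, since $c_1(F^\perp/F)=0$.

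For the general statement it suffices to treat cobordism with $2$ inverted. Passing to an affine bundle, we may assume $X$ is affine. Then $V=E\oplus E^*$ in type D. In type B there is an extra line bundle summand with trivial square. Its first Chern class vanishes, so we may tensor everything by it and assume it is trivial. The data are now pulled back from an orthogonal Grassmann bundle over a Grassmannian. That variety is cellular, so by Property (c) we may tensor with $\QQ$.

We can now apply Property (d). The virtual normal bundle of $\PP(E)\cap\PP(F)\to X$ is $L^*\otimes G+\OO-(L^*)^{\otimes2}$. Its Todd class is the power series
\[
t(u)=\frac{G(f(u))}{G^{CH}(u)}\cdot\frac{2u}{f(2u)},
\]
where the superscript refers to the Chow ring. By the Chow case, the left side of the lemma is
\[
\Res_u\frac{h(f(u))\,G(f(u))}{f(2u)}-\frac{h(0)\,t(0)\,e_1^{CH}}2 .
\]
The first term is the stated residue, because $du=\omega(x)\,dx$ for $x=f(u)$. In type D we have $G^*=-G$, so $\chi(G)=\td(G^*)/\td(G)=\td(G)^{-2}$. Hence $t(0)=\td(G)=\chi(G)^{-1/2}$, and $t(0)e_1^{CH}=e_1$.
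\end{proof}

\begin{proof}[Proof of Theorem \ref{tD}]
Lemma \ref{basic} is \eqref{push} for $k=1$. In the main case we pass to $D_1^\perp/D_1$, and $G_b(y)$ is multiplied by $H(\xi_1,y)$ as in type C. The dimension of $E\cap F$ drops by one, and $\chi(V-E-F)$ is multiplied by $\chi(D_1-D_1^*)=\chi(\xi_1)^{-2}$. So $e_b$ is multiplied by $-\chi(\xi_1)=H(\xi_1,0)$. Each $j>1$ therefore contributes the factor $H(x_1,x_j)$ in \eqref{bracketD}, whether or not $j\in J$, and \eqref{push} follows by induction. The rest of the proof is that of Theorem \ref{tC}.
\end{proof}

Under the substitution of Remark \ref{rK}, $H(x_i,x_j)$ becomes
\[
(1-\beta T_i)\frac{1-T_i/T_j}{1+T_i/T_j-\beta T_i},
\]
and $x/(x\oplus x)$ becomes $(1-\beta T)/(2-\beta T)$. So Theorems \ref{tC} and \ref{tD} recover the raising operator forms of \cite[Theorems 2--4]{A}.

\begin{remark}
The class is often intrinsic even when $\Omega_\tau$ is singular. Let $\tau$ be simple of type B, C, or D, and suppose $\lambda_i-\lambda_{i+1}\ge2$ for all $i\le k$, where $\lambda_{k+1}=0$. In the universal case, consider the stratum where $\dim(E_i\cap F_i)=i+d_i$, with $d\ne0$ and $d_0=0$. Its codimension in $\Omega_\tau$ is at least
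\[
\sum d_i(\lambda_i-\lambda_{i+1})+\sum\binom{1+d_i-d_{i-1}}2>2\sum d_i,
\]
and the fibers of $Z_\tau$ over it have dimension $\sum d_i$. So the resolution is small. For these complex Schubert varieties, the case $\delta=\eps=1$ (that is, $f=\tanh$) therefore gives the image of the Goresky--MacPherson $L$-class in $X$ as $L(X)$ times a Pfaffian; see \cite{CS}. For the elliptic genus of small resolutions, see \cite{T}.
\end{remark}

\section{Elliptic Pfaffians for all triples}

In this section the formal group law is Euler's, with $2$ and $\eps$ invertible, and $\tau$ is any triple of any of the four types. In types B, C, and D, keep $P=H$ and put $\nu=0$. In type A, put
\[
P(x,y)=\begin{cases}y\ominus x& k\text{ even},\\ xy\,(y\ominus x)&k\text{ odd},\end{cases}
\qquad \nu=\binom{\lfloor k/2\rfloor}{2}.
\]
By \eqref{knuth} and Lemma \ref{snpf}, in every type
\begin{equation}\label{kernel}
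\prod_{i<j}H(x_i,x_j)=\eps^{-\nu}\Pf\big(P(x_i,x_j)\big).
\end{equation}

Write $k_b-k_{b-1}=2n_b+r_b$ with $r_b\in\{0,1\}$. Take $N_b=0$ if $n_b=0$, and otherwise let $N_b\ge n_b$ be sufficiently large. Attach to the $b$th block the ordered list of monomials
\[
x^{\alpha+r_b}\quad(\alpha=2N_b-1,\dots,1,0),\qquad\text{followed by $1$ if $r_b=1$.}
\]
Call the first $2N_b$ of these \emph{free}. Let $M$ be the skew-symmetric matrix indexed by the concatenation of the $s$ lists, whose entry for $\mu$ in block $b$ and a later $\mu'$ in block $b'$ is
\[
\br{\mu(x)\,\mu'(y)\,P(x,y)}_{b\,b'}.
\]
If $k$ is odd, border it by an initial row with entries $\br{\mu}_b$.

Let $S_b$ be the matrix of coefficients of $x^\alpha y^{\alpha'}$ in $x\ominus y$, for $\alpha,\alpha'=2N_b-1,\dots,0$. The terms of lowest degree in Lemma \ref{snpf} show that $\Pf S_b=\eps^{\binom{N_b}2}$, so $S_b$ is invertible. Let $S(t)$ be the matrix of the same size as $M$ which has the diagonal block $t_bS_b^{-1}$ on the free indices of block $b$, for each $b$, and zeros elsewhere.

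\begin{thm}\label{tE}
The class $[\Omega_\tau]$ is the coefficient of $\prod_bt_b^{N_b-n_b}$ in
\[
\eps^{\,\sum_b\left(\binom{N_b}2-\binom{n_b}2\right)-\nu}\ \Pf\big(M-S(t)\big).
\]
In particular, $[\Omega_\tau]=\eps^{-\nu}\Pf\big(\br{P}_{ij}\big)$ for a simple triple of any type, with border $\br{1}_j$ if $k$ is odd.
\end{thm}

\begin{proof}
The series $x\ominus y$ is antisymmetric. By Property (b), we have $\rho_*h=1$ whenever the antisymmetrization of $h$ within the blocks is
\[
\prod_{i<j,\ b(i)=b(j)}(x_i\ominus x_j).
\]
We take for $h$ the sum of those terms of this product whose exponents strictly decrease in each block.

Number the variables of the $b$th block from $1$. By Lemma \ref{snpf}, the corresponding factor of $h$ is
\[
\eps^{-\binom{n_b}2}\sum_{I=(\alpha_1>\dots>\alpha_{2n_b})}\Pf\big((S_b)_I\big)\prod_{i=1}^{2n_b}x_i^{\alpha_i+r_b}.
\]
Indeed, for an even block this is the extraction of a coefficient from $\Pf(x_i\ominus x_j)$. For an odd block, each monomial of the bordered Pfaffian omits exactly one variable, which must be the last if the exponents decrease. We have discarded the terms with $\alpha_1\ge2N_b$. They vanish on $\tilde Z_k$ once $2N_b$ exceeds its dimension in the universal case.

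Now \eqref{push} and \eqref{kernel} give
\[
[\Omega_\tau]=\eps^{-\nu-\sum\binom{n_b}2}\sum_{I_1,\dots,I_s}\Pf(M_I)\prod_b\Pf\big((S_b)_{I_b}\big).
\]
Here $I_b$ runs over sets of $2n_b$ free indices of block $b$, and $I$ consists of the $I_b$ together with all indices that are not free.

Expand $\Pf(M-S(t))$ by \eqref{minors}. The complement of $I$ meets each block in a set of even size, so the shuffle sign is the product of the shuffle signs of the blocks. These cancel the signs in the second identity of \eqref{minors}. The coefficient of $\prod t_b^{N_b-n_b}$ is therefore the last sum divided by $\prod_b\Pf S_b$.
\end{proof}

\section{The converse}

Assume now that $R$ is an integral domain containing $\QQ$, and let $f$ be the exponential of the formal group law.

A \emph{characteristic class of conditions $b,b'$} is any rule, compatible with pullbacks and isomorphisms, which assigns an element of $A^*(X)$ to the data $(V,E_b,F_b,E_{b'},F_{b'})$. We allow $b=b'$. A \emph{determinantal formula} for $\tau$ is a $k\times k$ matrix whose $i$th row consists of characteristic classes of condition $b(i)$, and whose determinant is the fundamental class of $\Omega_\tau$ for every regular configuration. A \emph{Pfaffian formula} is defined in the same way, with the $(i,j)$ entry a class of conditions $b(i),b(j)$. For odd $k$, the border entry $(0,j)$ is a class of condition $b(j)$. The entries may depend on $\tau$ in any way.

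\begin{thm}\label{tconv}
\leavevmode
\begin{enumerate}
\item[(i)] Every type A triple has a determinantal formula if and only if the law is an Abel law.
\item[(ii)] In each of the types B, C, and D, every simple triple has a Pfaffian formula if and only if the law is a Jacobi law.
\item[(iii)] In each of the types B, C, and D, every triple has a Pfaffian formula if and only if the law is an Abel law.
\end{enumerate}
\end{thm}

The universal law over $\QQ$ is not a Jacobi law, so all three properties fail in algebraic cobordism. Part (iii) also shows that Theorem \ref{tE} cannot be replaced by a Pfaffian formula of the classical size.

\begin{proof}
For a Jacobi law, $\chi(f(u))=e^{-2au}$. As a function of $u$ and $v$, the kernel $P(f(u),f(v))$ is the same as for $f_0$. So (P) holds with $\beta=0$ and $g(f(u))=f_0(u)/f_0'(u)$. If $\eps=0$, then $f_0(v-u)=f_0(v)f_0'(u)-f_0(u)f_0'(v)$, so (D) holds with $\eta(f(u))=e^{au}f_0'(u)$. Theorems \ref{tA}--\ref{tD} now give the three ``if'' statements.

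For the other directions we take $(k_1,\dots,k_s)$ to be $(1,2)$, $(1,2,3)$, and $(1,3,4)$, respectively.

\medskip\noindent
{\bf Test configurations.} Put $n=18$. Take line bundles $L_{l,h}$ for $1\le l\le n$ and $0\le h\le s$. Take bundles $B_{b,c}$ for $1\le b\le s$ and $1\le c\le n$, each a sum of $n-1$ line bundles. Let all these line bundles be the tautological bundles on different factors of a product of projective spaces, whose dimensions tend to infinity. Characteristic classes then become power series over $R$ in independent variables. Write $L_l=L_{l,0}$ and $c_1(L_l^*)=f(u_l)$.

Let $W$ be the sum of all the line bundles. Let $V=W\oplus W^*$, with an extra summand $\OO$ in type B, and with the standard form in types B, C, and D. For $\mathbf c=(c_1,\dots,c_s)\in\{1,\dots,n\}^s$, define
\begin{align*}
E_b&=\bigoplus_{l,\ h<b}L_{l,h}\ \oplus\bigoplus_{b'<b,\ c}B_{b',c}\ \oplus\bigoplus_{c\ne c_b}B_{b,c},\\
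F_1&=\dots=F_s=\bigoplus_lL_l .
\end{align*}
These bundles are nested, and their ranks define a triple $\tau$ independent of $\mathbf c$. The data of the $b$th condition depend only on $c_b$.

Let $\Phi(\mathbf c)$ be the value of the supposed formula for $\tau$, and let $Z(\mathbf c)=[\Omega_\tau]$. These configurations are not regular, so the two may differ. We show that they have the same leading term.

\medskip\noindent
{\bf Leading terms.} Let $\ord$ be the order of vanishing along the subspace where $c_1(L_{l,h})=c_1(L_l)$ for all $l,h$, and put $d=\sum_bk_b$. We claim that
\begin{equation}\label{order}
\ord\big(\Phi(\mathbf c)-Z(\mathbf c)\big)>d.
\end{equation}
Let $F_1=\dots=F_s$ vary, as the sum of the tautological lines on the fiber product $Y=\prod_l\PP(\bigoplus_hL_{l,h})$. Let $\Psi\in A^*(Y)$ be the difference between the supposed formula and $[\Omega_\tau]$. Each $\mathbf h=(h_1,\dots,h_n)$ gives a section $F_1=\bigoplus L_{l,h_l}$ of $Y$, on which
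\[
\sum_b\dim(E_b\cap F_b)=\sum_l(s-h_l).
\]
If this number is at most $d$, then either some condition fails or all hold with equality. The configuration is then pulled back from the open set of the universal flag bundle obtained by deleting the points of $\Omega_\tau$ where some inequality is strict. The configuration on that open set is regular, so $\Psi$ vanishes on the section.

The classes of $Y_{\mathbf h}=\prod_l\PP(L_{l,0}\oplus\dots\oplus L_{l,h_l})$ form a basis of $A^*(Y)$ over the power series ring. Their restrictions to the sections form a triangular matrix with nonzero diagonal. Hence $\Psi$ involves only those $Y_{\mathbf h}$ whose codimension $\sum(s-h_l)$ exceeds $d$. On the section $\mathbf h=0$, the class $[Y_{\mathbf h}]$ restricts to $\prod_l\prod_{j>h_l}c_1(L_l^*\otimes L_{l,j})$, whose order is this codimension. This proves \eqref{order}.

Next we compute $Z(\mathbf c)$. In the bundle of (isotropic) flags $D_1\subset\dots\subset D_k\subset V$, it is the pushforward of $U_\tau$ times the classes of $\{D_i\subseteq E_{b(i)}\text{ for all }i\}$ and $\{D_k\subseteq F_1\}$. The second subvariety lies in the first. The normal bundle of the first has class $\sum_i(D_i/D_{i-1})^*\otimes V/E_{b(i)}$ in type A. In type C, replace $V$ by $D_{i-1}^\perp$. In types B and D, also subtract $(D_i/D_{i-1})^{*\otimes2}$ for each $i$. Property (b) gives
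\begin{equation}\label{local}
Z(\mathbf c)=\sum_{l_1,\dots,l_k}\Pi(u_{l_1},\dots,u_{l_k})\prod_{i=1}^k\mu_{b(i)}(c_{b(i)},l_i).
\end{equation}
Here $\Pi=U_\tau\prod_{i<j}H(x_i,x_j)$, written in the variables $u$ by means of $x=f(u)$, and
\[
\mu_b(c_b,l)=\frac{\ctop(L_l^*\otimes V/E_b)}{\ctop(L_l^*\otimes F_1/L_l)},
\]
with an extra denominator $f(2u_l)$ in types B and D. Terms with a repeated index vanish.

We have $\ord\mu_b(c,l)=s+1-b$, and $\sum_i(s+1-b(i))=d$. Choose a uniformizer $t$ for $\ord$, and let $\bar\mu_b$ be the reduction of $t^{b-s-1}\mu_b$. Then $\bar\mu_b(c,l)$ is $\ctop(L_l^*\otimes B_{b,c})$ times a nonzero factor independent of $c$. The matrix $(\ctop(L_l^*\otimes B_{b,c}))_{c,l}$ becomes diagonal and nonsingular under the specialization $B_{b,c}=F_1/L_c$. So each matrix $\bar\mu_b$ is invertible.

By \eqref{order}, the tensor $t^{-d}\Phi$ reduces to \eqref{local} with $\bar\mu$ in place of $\mu$. This reduced tensor inherits from $\Phi$ every homogeneous Zariski-closed condition defined over $\QQ$.

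\medskip\noindent
{\bf Two rows.} In case (i), the matrix $\Phi(c_1,c_2)$ has rank at most $2$. So does the matrix $(f(u_{l'}-u_l))$, because the $\bar\mu_b$ are invertible. Thus $\det(f(v_j-w_i))_{1\le i,j\le3}=0$ for independent variables. Apply $\partial_{v_2}\partial_{v_3}^2\partial_{w_3}$, set $w_1=-u$, and set the other variables to zero. The rows become
\[
(f(u),f'(u),f''(u)),\qquad(0,1,*),\qquad(-1,*,*),
\]
where the stars are constants. Hence $f''=2af'+a'f$ for some $a,a'\in R$. Then $f_0=e^{-au}f$ satisfies $f_0''=-2\delta f_0$ for a constant $\delta$, and the law is an Abel law.

\medskip\noindent
{\bf Three rows.} In case (ii), $\Phi$ has the form
\begin{equation}\label{slices}
A_1(c_1)A'_1(c_2,c_3)+A_2(c_2)A'_2(c_1,c_3)+A_3(c_3)A'_3(c_1,c_2).
\end{equation}
This is a closed condition, since the lines spanned by the $A_i$ vary in projective spaces. So the tensor $\Pi(u_l,u_{l'},u_{l''})$ has the form \eqref{slices} over some extension field. From now on write $H(u,v)=f(v-u)/f(v+u)$, so that $\Pi(u,v,w)=H(u,v)H(u,w)H(v,w)$.

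Rename fourteen of the $u_l$ as $u,u',v,v',w,w'$ and $y_j,y_j'$ for $1\le j\le4$. Take the valuation given by the order of vanishing along $y_1+y_1'=\dots=y_4+y_4'=0$, and extend it to the extension field. Choose a nonzero pair $(\alpha,\alpha')$ with $\alpha A_1(u)+\alpha'A_1(u')=0$, scaled so that the smaller valuation is zero. By \eqref{slices}, the $4\times4$ matrix
\[
\big(\alpha\,\Pi(u,y_i,y'_j)+\alpha'\,\Pi(u',y_i,y'_j)\big)_{i,j}
\]
has rank at most $2$. Multiply it by $y_1+y'_1$ and reduce. The result is diagonal. Its $j$th entry is a nonzero multiple of $\bar\alpha\,r(u,y_j)+\bar\alpha'\,r(u',y_j)$, where
\[
r(u,y)=H(u,y)H(u,-y)=\psi(u+y)\,\psi(u-y),\qquad\psi(u)=-f(-u)/f(u).
\]
At least two of these entries vanish, so $r(u,y)/r(u',y)$ is independent of $y$. This says $(\log\psi)''(u+y)=(\log\psi)''(u-y)$. Since $\log\psi$ is odd, it equals $-2au$ for some $a\in R$, and $f_0=e^{-au}f$ is odd.

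Replacing $f$ by $f_0$ multiplies $\Pi$ by functions of single variables, which preserves \eqref{slices}. So assume $f$ is odd. Then $r=1$, and the same argument gives $\bar\alpha+\bar\alpha'=0$. As $\Pi$ is now antisymmetric, the argument also applies to $A_2$ on $\{v,v'\}$ and to $A_3$ on $\{w,w'\}$. Contracting \eqref{slices} with the three pairs gives zero. After reduction, this says that the triple difference of $\Pi$ vanishes. Hence
\begin{equation}\label{pde}
\partial_u\partial_v\partial_w\,\Pi(u,v,w)=0.
\end{equation}

Put $\ell=f'/f=u^{-1}+\ell_1u+\ell_3u^3+\cdots$. Expanding in $v$,
\[
H(v,w)=1-2\ell(w)\,v+2\ell(w)^2v^2-\tfrac13\big(4\ell(w)^3+\ell''(w)\big)v^3+\cdots.
\]
At $u=0$, equation \eqref{pde} says that $\partial_v\partial_w$ kills $(\ell(v)+\ell(w))H(v,w)$. The coefficient of $v^2$ in this product is $\frac13(2\ell^3-\ell'')-2\ell_1\ell$, evaluated at $w$. It is constant and odd, so
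\begin{equation}\label{ode}
\ell''=2\ell^3-6\ell_1\ell .
\end{equation}
For $j\ge5$, the coefficient of $u^{j-2}$ in \eqref{ode} expresses $(j-3)(j+2)\ell_j$ in terms of earlier coefficients. So $f$ is determined by its coefficients of $u^3$ and $u^5$. The solution of \eqref{jacobi} is
\[
f_0=u-\tfrac13\delta u^3+\tfrac1{30}(\delta^2+3\eps)u^5+\cdots,
\]
and these two coefficients can be matched by a choice of $\delta,\eps\in R$. This $f_0$ satisfies \eqref{pde} by (P) and \eqref{knuth}, so it also satisfies \eqref{ode}. Thus $f=f_0$, proving (ii).

\medskip\noindent
{\bf Four rows.} In case (iii), the law is a Jacobi law by (ii). We have
\[
\Phi=m_{12}m_{34}-m_{13}m_{24}+m_{14}m_{23}.
\]
Fix $c_2$ and view this as a matrix in $(c_1,c_3)$. The first two terms have rank at most one. The third is a scalar multiple of $m_{14}$, which is independent of $c_2$. So some nontrivial linear combination of the matrices for $c_2=1$ and $c_2=2$ has rank at most $4$. This condition is closed, so it holds for
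\[
\mathsf N_c(l,l')=\sum_{j,j'}\Pi(u_l,u_j,u_{j'},u_{l'})\,\bar\mu_2(c,j)\,\bar\mu_2(c,j'),\qquad c=1,2.
\]
Symmetrizing in $j,j'$, we may replace the factor $U_\tau$ of $\Pi$ by $\frac12f(u_j-u_{j'})$. The factors $e^{au}$ then only rescale rows, columns, and the weights $\bar\mu_2$, so we may assume $a=0$. Let $\mathsf H=(H(u_l,u_{l'}))$. By \eqref{knuth},
\[
\mathsf N_c=\kappa_c\mathsf H+\mathsf H\,\mathsf S_c\,\mathsf H,\qquad
\mathsf S_c(j,j')=\bar\mu_2(c,j)\,f(u_j-u_{j'})\,\bar\mu_2(c,j'),
\]
for scalars $\kappa_c$. Also by \eqref{knuth}, all principal minors of $\mathsf H$ of even size are nonzero. By complementation, the same holds for $\mathsf H^{-1}$.

Partition $\{1,\dots,18\}$ into sets $I_1,I_2,I_3$ of size six. For $c=1,2$, specialize $B_{2,c}$ to a sum of the $L_l$ with $l\notin I_c$, each occurring at least once. Then $\bar\mu_2(c,j)\ne0$ exactly for $j\in I_c$. The closed condition persists, so
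\[
\rk\big(\kappa\mathsf H^{-1}+\theta_1\mathsf S_1+\theta_2\mathsf S_2\big)\le4
\]
for some $\kappa$ and some $(\theta_1,\theta_2)\ne0$. Restricting to $I_3$ gives $\kappa=0$. Restricting to $I_1$ or $I_2$ then shows that a $6\times6$ matrix $(f(u_j-u_{j'}))$ is singular. By Lemma \ref{snpf}, its Pfaffian is $\eps^3$ times a nonzero series. Hence $\eps=0$.
\end{proof}

\appendix

\section{Oriented cohomology theories}\label{appA}

Besides the axioms of \cite{LM} and the nilpotence of Chern classes, we use the following facts.

\begin{enumerate}
\item[(a)] For the bundle $\pi\colon\PP(E)\to X$ of lines $L\subseteq E$, one has $\pi_*h(c_1(L^*))=\Res\big(h(x)\omega(x)/E(x)\big)$. This is Quillen's formula \cite{Q,V}.

\item[(b)] The pushforward of a class $h$ from a flag bundle of a sum of line bundles is the sum, over the coordinate flags, of $h$ divided by the top Chern class of the relative tangent bundle. The sum is read as a power series in the Chern roots. For complete flags in any bundle of rank $m$, with $x_i=c_1((D_i/D_{i-1})^*)$, the pushforward is
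\[
\sum_{w\in S_m}w\Big(h\Big/\prod_{i<j}(x_i\ominus x_j)\Big).
\]
This follows by iterating (a); see also \cite{BE,NN1}.

\item[(c)] Algebraic cobordism maps to every oriented theory \cite{LM}. Its value on a smooth projective cellular variety is a free module over the Lazard ring \cite{HK}, and so is torsion-free.

\item[(d)] Rational algebraic cobordism is the Chow ring tensored with the rational Lazard ring, with $c_1(L)=f(c_1^{CH}(L))$. Pushforward along a projective map with virtual normal bundle $N$ is $\alpha\mapsto\pi_*^{CH}(\alpha\td(N))$, where $\td$ is the multiplicative class attached to $f(u)/u$ \cite[Chapter 4]{LM}.
\end{enumerate}

\section{Pfaffian identities}\label{appB}

A Pfaffian of functions in an odd number of variables is bordered by an initial row of ones. Schur's identity, in Knuth's form \cite[(4.3)]{Kn}, is
\begin{equation}\label{knuth}
\prod_{i<j}\frac{z_j-z_i}{z_i+z_j+\beta z_iz_j}=\Pf\Big(\frac{z_j-z_i}{z_i+z_j+\beta z_iz_j}\Big).
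\end{equation}
The odd case follows from the even one by setting the first variable to zero.

For skew-symmetric matrices of even size, with $S$ invertible, one has the standard expansions
\begin{equation}\label{minors}
\begin{aligned}
\Pf(M+M')&=\sum_I\operatorname{sgn}(I,I^c)\Pf(M_I)\Pf(M'_{I^c}),\\
\Pf\big((-S^{-1})_{I^c}\big)&=\operatorname{sgn}(I,I^c)\,\Pf(S_I)/\Pf(S).
\end{aligned}
\end{equation}
Here $I$ has even size, and $\operatorname{sgn}(I,I^c)$ is the sign of the shuffle.

The even case of the next identity is the one that arises in the Ising model \cite{PT}. We include a proof.

\begin{lemma}\label{snpf}
For Euler's law and $n=\lfloor m/2\rfloor$,
\[
\eps^{\binom n2}\prod_{1\le i<j\le m}(x_j\ominus x_i)=
\begin{cases}\Pf(x_j\ominus x_i)&m\text{ even},\\ \Pf\big(x_ix_j(x_j\ominus x_i)\big)&m\text{ odd}.\end{cases}
\]
The same holds with $x_i\ominus x_j$ in place of $x_j\ominus x_i$ on both sides.
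\end{lemma}

\begin{proof}
The identities are homogeneous, with coefficients in $\ZZ[\frac12][\delta,\eps]$. So it suffices to treat $Q=(1-x^2)(1-\kappa^2x^2)$ with $0<\kappa<1$. Then $\eps=\kappa^2$, $x_i=\sn u_i$, and $x_j\ominus x_i=\sn(u_j-u_i)$. Recall that $\sn(u+2K)=-\sn u$ and $\sn(u\pm\mathrm iK')=1/(\kappa\sn u)$. Modulo $2K$ and $2\mathrm iK'$, the function $\sn$ has just one simple zero, at $0$, and one simple pole, at $\mathrm iK'$.

For $m=2n$, the ratio of the Pfaffian to the product has periods $2K$ and $2\mathrm iK'$ in each variable. It has no poles, since the Pfaffian vanishes at $u_i=u_j$ and has at most simple poles at $u_j-u_i=\mathrm iK'$. So it is a constant $a_n$. Taking residues at $u_2-u_1=\mathrm iK'$ gives $a_n=\kappa^{2n-2}a_{n-1}$, whence $a_n=\kappa^{n(n-1)}$.

For $m=2n+1$, apply the even case with an extra variable $u_0=\mathrm iK'$. The new row has entries $1/(\kappa x_j)$, and multiplying the identity by $\kappa\prod x_j$ gives the claim. Finally, reversing all differences multiplies both sides by $(-1)^n$.
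\end{proof}

\end{document}
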